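\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\bA}{\mathbf A}
\newcommand{\bC}{\mathbf C}
\newcommand{\bR}{\mathbf R}
\newcommand{\bV}{\mathbf V}
\newcommand{\bK}{\mathbf K}
\newcommand{\bW}{\mathbf W}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ran}{\operatorname{Ran}}

\title{\bf A Short Proof and the Sharp Form of a Local Bifurcation
Theorem for McKean--Vlasov Diffusions}
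\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the local bifurcation theorem of S.-Q. Zhang for stationary
distributions of McKean--Vlasov diffusions. Its criterion asks that a certain
matrix have $0$ as an eigenvalue of odd algebraic multiplicity. When this
eigenvalue is semisimple, which covers all of Zhang's applications, we give a
short proof based on the contraction principle and the hairy ball theorem.
When it is not semisimple, the statement is false: every such choice of
matrices is realized by an equation with Gaussian confinement which has no
bifurcation. The theorem is thus proved for exactly those matrices for which
it holds.
\end{abstract}

\section{Introduction}

A McKean--Vlasov diffusion solves a stochastic differential equation whose
coefficients involve the law of the solution. It describes a typical particle
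of a large, weakly interacting system \cite{McK,Szn}, and it may have more
than one stationary distribution. The standard example is Dawson's equation
\cite{Daw}
\[
\dd X_t=(X_t-X_t^3)\,\dd t-\beta(X_t-\mathbb E X_t)\,\dd t+\sigma\,\dd B_t ,
\]
which has one stationary distribution for large $\sigma$ and three for small
$\sigma$. See \cite{Tug} for more general double-well models.

Such a transition can be located as a bifurcation point of the
self-consistency equation. The Crandall--Rabinowitz theorem \cite{CR} was used
for this purpose by Tamura \cite{Tam} on the whole space and by Carrillo,
Gvalani, Pavliotis and Schlichting \cite{CGPS} on the torus. Recently Hu and
Liu \cite{HL} used it for pitchfork bifurcations on $\R^d$. That theorem needs
a one-dimensional null space. Zhang \cite{Z} allowed null spaces of higher
dimension, for the equation
\begin{equation}\label{eq}
\mu(\dd x)=\frac1Z\exp\Big\{-\theta(\al)V_0(x)
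 -\al\int_{\R^d}V(x,y)\mu(\dd y)\Big\}\dd x .
\end{equation}
Here $\mu$ is a probability measure on $\R^d$ and $Z$ is the normalizing
constant. His main theorem \cite[Subsection 3.2]{Z} attaches two matrices
$\tilde A_0,\tilde M_0$ to a critical parameter $\al_0$. It asserts that
$\al_0$ is a bifurcation point if $I+\tilde M_0$ is invertible and the
eigenvalue $0$ of
\begin{equation}\label{S}
S=(I+\tilde M_0)^{-1}(\tilde A_0^{-1}-I)
\end{equation}
has odd algebraic multiplicity. The argument compares the spaces
$L^2(\mu_\al)$ along a known branch $\mu_\al$, expands a regularized
determinant, relates its sign to a crossing number, and then applies the
Krasnosel'skii theorem in the form given in \cite{Kie}.

In this paper we give a direct proof. We also find that \emph{the theorem is
not true in the generality in which it is stated in \cite{Z}}: one must add
that $0$ is a semisimple eigenvalue of $S$. Theorem \ref{main} proves the
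statement with this addition. It contains the final (``in particular'')
assertion of Zhang's theorem unchanged, and hence the case of symmetric
kernels, on which all the applications in \cite{Z} rest. Theorem \ref{sharp}
gives a counterexample for every pair $(\tilde A_0,\tilde M_0)$ that the
addition excludes.

Our proof takes place in one fixed Hilbert space. It needs no determinant, no
perturbation theory for spectra and no Leray--Schauder degree, and it uses no
result of \cite{Z}. The setting and the two matrices are Zhang's. Perturbing
the density additively is standard, see \cite{CGPS,HL}. Bifurcation from an
odd-dimensional kernel under a transversality condition (Lemma \ref{odd}) is
classical and goes back to Westreich \cite{Wes}; see \cite{FP} for the general
theory of multiplicities. We prove it by combining the rescaling of \cite{CR}
with another classical device, the use of the hairy ball theorem to find
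eigenvectors in odd dimension. A proof of the classical Krasnosel'skii theorem
that also avoids the Leray--Schauder degree was recently given by Skiba and
Waterstraat \cite{SW}.

Section 2 contains the assumptions, the two theorems and their proofs. An
elementary lemma on exponentials is proved in the appendix.

\medskip\noindent{\bf Notation:}\\
$\bullet$ We write $\mu(f)=\int f\,\dd\mu$. The reference probability measure
is $\bar\mu(\dd x)\propto e^{-\bar V(x)}\dd x$, and $H$ is the real space
$L^2(\bar\mu)$, with inner product $\langle\cdot,\cdot\rangle$ and norm
$\|\cdot\|$.\\
$\bullet$ $\cL=\bigcap_{1\le r<\infty}L^r(\bar\mu)$. A map is $C^k$ into $\cL$
if it is $C^k$ into each $L^r(\bar\mu)$. By H\"older's inequality, products of
such maps are again $C^k$ into $\cL$.\\
$\bullet$ The eigenvalue $0$ of a matrix $S$ is semisimple if its algebraic
multiplicity equals $\dim\Ker S$, or equivalently if
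$\Ker S\cap\Ran S=\{0\}$.

\section{Bifurcation}

Let $0<\hat\al<\check\al<\infty$, let
$\theta\in C^1((\hat\al,\check\al);(0,\infty))$, and let $R_\theta$ be the
range of $\theta$.

\begin{defn}\label{def}
Let $(\mu_\al)$ be a weakly continuous family of solutions of \eqref{eq},
defined for $\al$ near $\al_0$. We call $\al_0$ a bifurcation point
\begin{itemize}
\item[(a)] \emph{in the weak sense}, if there are $\al_n\to\al_0$ and
solutions $\nu_n\ne\mu_{\al_n}$ at $\al_n$ such that $\nu_n\to\mu_{\al_0}$
weakly;
\item[(b)] \emph{in the $L^2$ sense}, if there are $\al_n\to\al_0$ and
$f_n\ne0$ such that $f_n\to0$ in $L^2(\mu_{\al_0})$ and $(1+f_n)\mu_{\al_n}$
is a solution at $\al_n$.
\end{itemize}
\end{defn}

These are the two notions used in \cite{Z}. The equation $\Phi(f,\al)=0$
considered there says that $(1+f)\mu_\al$ solves \eqref{eq}.

Following \cite{Z}, we split the kernel as
\[
V(x,y)=V_1(x)+V_2(x,y)+K_1(y)+K_2(x,y).
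\]
Let $\bV_2\rho=\int V_2(\cdot,y)\rho(y)\bar\mu(\dd y)$, define $\bK_2$ in the
same way, and put $\bW=\bV_2+\bK_2$. For $\rho\in H$ set
\[
U(\rho,\al)=-\theta(\al)V_0-\al V_1-\al\bV_2\rho,\qquad
\cT_0(\rho,\al)=\frac{e^{\bar V+U(\rho,\al)}}{\bar\mu(e^{\bar V+U(\rho,\al)})}.
\]
The plan is as follows. The fixed points of $\cT_0$ give the known branch. The
other solutions are obtained as zeros of a map $F$ on $H$. The condition on $S$
says that the linearization of $F$ is transversal and has an odd-dimensional
kernel, and the hairy ball theorem then produces nontrivial zeros.

\subsection{The known branch and the map $F$}

The lemmas of this subsection are proved in Subsection 2.3. We assume the
following.
\begin{description}
\item[(A1)] $e^{-\bar V}$ is Lebesgue integrable, $V_0,V_1\in\cL$, and
$x\mapsto e^{\beta\|V_2(x,\cdot)\|}$ is in $L^1(\bar\mu)$ for all $\beta>0$.
There is a function $C_0$, increasing in each variable, such that for
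$\theta_1\in R_\theta$, $\beta_1\in(\hat\al,\check\al)$ and $\beta_2\ge0$,
\begin{equation}\label{dom}
\bar V(x)-\theta_1V_0(x)+\beta_1|V_1(x)|+\beta_2\|V_2(x,\cdot)\|
\le C_0(\theta_1,\beta_1,\beta_2)\quad\text{a.e.}
\end{equation}
\item[(A2)] $K_1\in H$, and $x\mapsto e^{\beta\|K_2(x,\cdot)\|}$ is in
$L^1(\bar\mu)$ for all $\beta>0$.
\end{description}

\begin{rem}\label{extra}
In \cite{Z} it is also assumed that
$\sup_{\theta_1\in R_\theta}e^{-\theta_1V_0}$ is Lebesgue integrable, and that
$y\mapsto\|V_2(\cdot,y)\|$ and $y\mapsto\|K_2(\cdot,y)\|$ lie in
$L^\gamma(\bar\mu)$ for some $\gamma>2$. Our proof does not need these
conditions. Our counterexamples satisfy them.
\end{rem}

Put $w(x)=\|V_2(x,\cdot)\|+\|K_2(x,\cdot)\|$. The Cauchy--Schwarz inequality
gives
\begin{equation}\label{w}
|\bV_2h|+|\bK_2h|\le\|h\|\,w\quad(h\in H),\qquad\text{and}\quad
e^{\beta w}\in\cL\quad(\beta>0).
\end{equation}
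So $\bV_2$ and $\bW$ are bounded from $H$ to every $L^r(\bar\mu)$, $r<\infty$,
and they are Hilbert--Schmidt on $H$. By \eqref{dom},
\begin{equation}\label{bdd}
\bar V+U(\rho,\al)\le C_0(\theta(\al),\al,\al\|\rho\|)\quad\text{a.e.}
\end{equation}
Hence $\cT_0(\rho,\al)$ is a positive and bounded function.

Suppose that $\rho_*\in H$ is a fixed point of $\cT_0(\cdot,\al_0)$, and write
\[
\mu_*=\rho_*\bar\mu,\qquad \pi g=g-\mu_*(g),\qquad \bC g=\rho_*\,\pi g .
\]
Since $\rho_*$ is bounded, the inclusion $H\subset L^2(\mu_*)$ and the operator
$\bC:L^2(\mu_*)\to H$ are bounded. The nondegeneracy assumption of \cite{Z} is:
\begin{description}
\item[(A0)] For some $\al_0\in(\hat\al,\check\al)$, the map
$\cT_0(\cdot,\al_0)$ has a fixed point $\rho_*\in H$, and
$I+\al_0\pi\bV_2\bC$ is invertible on $L^2(\mu_*)$.
\end{description}

\begin{lem}\label{branch}
Assume (A0) and (A1). There are an open interval $J\ni\al_0$ and a
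neighbourhood of $\rho_*$ in $H$ in which $\cT_0(\cdot,\al)$ has exactly one
fixed point $\rho_\al$ for each $\al\in J$. The map $\al\mapsto\rho_\al$ is
$C^1$ into $\cL$. The derivative $\phi=\partial_\al\log\rho_\al|_{\al=\al_0}$
belongs to $\cL$, and
\[
\partial_\al\rho_\al|_{\al=\al_0}=\rho_*\phi,\qquad \mu_*(\phi)=0 .
\]
\end{lem}

Write $\mu_\al=\rho_\al\bar\mu$. The last assumption, with $J$ shrunk if
necessary, is:
\begin{description}
\item[(A3)] $\bK_2\rho_\al=0$ for all $\al\in J$.
\end{description}
For $(h,\al)\in H\times J$ define
\[
f(h,\al)=\frac{e^{-\bW h}}{\mu_\al(e^{-\bW h})}-1,\qquad
F(h,\al)=h-\al\rho_\al f(h,\al),\qquad \bR h=-\al_0\pi\bW h .
\]
The operator $\bR$ takes values in $\cL$ and is compact from $H$ to
$L^2(\mu_*)$.

\begin{lem}\label{F}
Assume (A0)--(A3).
\begin{itemize}
\item[(i)] $f$ is continuous into $\cL$ and $f(0,\al)=0$. The map
$F:H\times J\to H$ and its derivative $D_hF$ are $C^1$.
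\item[(ii)] If $F(h,\al)=0$, then $(1+f(h,\al))\mu_\al$ solves \eqref{eq}. In
particular, $\mu_\al$ does.
\item[(iii)] The operators $L_0=D_hF(0,\al_0)$ and
$L_1=\partial_\al D_hF(0,\al_0)$ are given by
\[
L_0=I-\bC\bR,\qquad L_1h=-\al_0^{-1}\,\bC\big[(1+\al_0\phi)\bR h\big].
\]
\end{itemize}
\end{lem}

\subsection{Main result}

Consider the compact operator $\bA=\bR\bC$ on $L^2(\mu_*)$. In the notation of
\cite{Z}, it is
$-\al_0\pi_{\al_0}(\bV_{2,\al_0}+\bK_{2,\al_0})\pi_{\al_0}$. Suppose that $1$
is an eigenvalue of $\bA$. Let $\cH_0$ be its generalized eigenspace, which is
finite dimensional, and let $P$ be the Riesz projection onto $\cH_0$, which
commutes with $\bA$. Since $\bA$ is invertible on $\cH_0$, we have
$\cH_0\subset\Ran\bR\subset\cL$. We may therefore define
\[
\tilde A_0g=\bA g,\qquad \tilde M_0g=\al_0P(\phi g),\qquad g\in\cH_0 .
\]
All these operators are real, so the complexification used in \cite{Z} changes
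neither multiplicities nor semisimplicity.

\begin{thm}\label{main}
Assume (A0)--(A3). Suppose that $1$ is an eigenvalue of $\bA$, that
$I+\tilde M_0$ is invertible on $\cH_0$, and that the eigenvalue $0$ of the
matrix $S$ in \eqref{S} has odd algebraic multiplicity and is semisimple. Then
$\al_0$ is a bifurcation point of \eqref{eq} in both senses of Definition
\ref{def}.

In particular, the conclusion holds if $1$ is a semisimple eigenvalue of $\bA$
of odd multiplicity and $I+\tilde M_0$ is invertible.
\end{thm}

The second assertion is the case $\tilde A_0=I$, $S=0$ of the first. If
$V_2+K_2$ is symmetric, then $\bA$ is self-adjoint and $\tilde A_0=I$
automatically.

The theorem of \cite{Z} is Theorem \ref{main} with the words ``and is
semisimple'' deleted. The next result shows that they cannot be deleted for any
pair of matrices. Note that $\tilde A_0-I$ is always nilpotent.

\begin{thm}\label{sharp}
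Let $A,M$ be real $n\times n$ matrices with $A-I$ nilpotent and $I+M$
invertible. Suppose that the eigenvalue $0$ of $S=(I+M)^{-1}(A^{-1}-I)$ is not
semisimple. Take $d=n+2$, $\theta(\al)=\al$, $V_0(x)=|x|^2/2$ and $\al_0=1$.
Then there is a real analytic kernel $V=K_2$ with the following properties.
\begin{itemize}
\item[(i)] (A0)--(A3) and the conditions of Remark \ref{extra} hold, $1$ is an
eigenvalue of $\bA$, and $\tilde A_0=A$, $\tilde M_0=M$ in a basis of $\cH_0$.
\item[(ii)] For every $\al$ near $1$, equation \eqref{eq} has exactly one
solution. Thus $\al_0$ is not a bifurcation point in either sense.
\end{itemize}
\end{thm}

Here is an explicit instance. Both theorems and the example are proved below.

\begin{exa}\label{ex}
Write $x=(z,s,t)\in\R^3\times\R\times\R$ and $b(t)=\sqrt{2+\sin t}$, and let
\[
N=\begin{pmatrix}0&1&0\\0&0&1\\0&0&0\end{pmatrix},\qquad
E=\begin{pmatrix}0&0&0\\0&0&0\\1&0&0\end{pmatrix}.
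\]
Take $\theta(\al)=\al$, $V_0(x)=|x|^2/2$, $\al_0=1$ and
\[
V(x,x')=-\frac{b(t)}{b(t')}\;z\cdot(I+N)^{-1}
\Big[(2-s'^2)I-\big(\tfrac13s'^4-2s'^2+1+\sin t'\big)E\Big]z' .
\]
Then $\tilde A_0=(I+N)^{-1}$, $\tilde M_0=0$ and $S=N$. The eigenvalue $0$ of
$S$ has algebraic multiplicity $3$, and all the hypotheses of the theorem in
\cite{Z} hold. Nevertheless, for every $\al>0$ the only solution of \eqref{eq}
is the centred Gaussian measure with covariance $\al^{-1}I$.
\end{exa}

\begin{rem}
The step that fails in \cite[Subsection 3.4]{Z} is the passage from a sign
change of $\det(X+\la Y)$ at $\la=0$ to a sign change of
$\det(X+\la Y+o(\la))$. In Example \ref{ex},
\[
\det(N-\la I)=-\la^3,\qquad\text{but}\qquad
\det(N-\la I+\la^2E)=\la^2-\la^3 .
\]
\end{rem}

\subsection{Proofs of the lemmas in Subsection 2.1}

\begin{proof}[Proof of Lemma \ref{branch}]
The map $U$ is $C^1$ into $\cL$. By \eqref{bdd}, $e^{\bar V+U}$ is locally
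bounded in $L^\infty$. Lemma \ref{exp} shows that $e^{\bar V+U}$, and hence
$\cT_0$, is $C^1$ into $\cL$, and that
\[
D_\rho\cT_0(\rho_*,\al_0)=\bC\bR_0,\qquad\text{where }\bR_0=-\al_0\pi\bV_2 .
\]
By (A0), $I-\bR_0\bC$ is invertible. So $I-\bC\bR_0$ is invertible on $H$, with
inverse $I+\bC(I-\bR_0\bC)^{-1}\bR_0$. The implicit function theorem gives the
locally unique branch $\rho_\al$, which is $C^1$ into $H$. The identity
$\rho_\al=\cT_0(\rho_\al,\al)$ then shows that $\rho_\al$ and
\[
\log\rho_\al-\bar V=U(\rho_\al,\al)-\log\bar\mu(e^{\bar V+U(\rho_\al,\al)})
\]
are $C^1$ into $\cL$. Lemma \ref{exp} gives
$\partial_\al\rho_\al=\rho_\al\,\partial_\al\log\rho_\al$. Differentiating
$\bar\mu(\rho_\al)=1$ gives $\mu_*(\phi)=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{F}]
(i) By \eqref{w} and Lemma \ref{exp}, $h\mapsto e^{-\bW h}$ is $C^\infty$ into
$\cL$. Therefore
\[
\Psi(h,p)=\frac{e^{-\bW h}}{\bar\mu(p\,e^{-\bW h})}-1
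\]
is $C^\infty$ into $\cL$ on the open subset of $H\times L^4(\bar\mu)$ where the
denominator is positive, and $p\,\Psi(h,p)$ is $C^\infty$ into $H$ there. Now
substitute $p=\rho_\al$, which is $C^1$ into $L^4(\bar\mu)$.

(ii) Let $\rho=(1+f(h,\al))\rho_\al$. This is a probability density
proportional to $\rho_\al e^{-\bW h}$. If $F(h,\al)=0$, then
$\rho=\rho_\al+h/\al\in H$, and (A3) gives
$\al\bW\rho=\al\bV_2\rho_\al+\bW h$. Hence
\[
-\theta(\al)V_0-\al\int V(\cdot,y)\rho(y)\bar\mu(\dd y)
=U(\rho_\al,\al)-\bW h-\al\bar\mu(K_1\rho).
\]
The last term is a finite constant. So the right side of \eqref{eq}, evaluated
at $\rho\bar\mu$, is proportional to $\rho_\al e^{-\bW h}\bar\mu$, and it
therefore equals $\rho\bar\mu$.

(iii) With $g=\bW h$ we have
$D_hF(0,\al)h=h+\al\rho_\al(g-\mu_\al(g))$. This gives $L_0$. Differentiating
in $\al$ and using $\mu_*(\phi)=0$, we get
\[
L_1h=\rho_*(1+\al_0\phi)\pi g-\al_0\rho_*\,\mu_*(\phi g)
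=\bC\big[(1+\al_0\phi)\pi g\big].
\]
Finally, $\pi g=-\al_0^{-1}\bR h$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We use the hairy ball theorem of Poincar\'e and Brouwer: \emph{every continuous
tangent vector field on the unit sphere of an odd-dimensional Euclidean space
has a zero.} It is trivial in dimension one. See \cite{Mil} for a proof by
calculus.

\begin{lem}\label{odd}
Let $F:H\times J\to H$ satisfy $F(0,\al)=0$, and suppose that $D_hF$ exists and
is $C^1$. Put $L_0=D_hF(0,\al_0)$, $L_1=\partial_\al D_hF(0,\al_0)$ and
$\cN=\Ker L_0$. Let $\Pi$ be the orthogonal projection onto $\cN$. Suppose that
$\dim\cN$ is finite and odd, and that $\Lambda=L_0+L_1\Pi$ is invertible. Then
for every small $\ep>0$ there is a zero $(h_\ep,\al_\ep)$ of $F$ with
\[
\|\Pi h_\ep\|=\ep,\qquad \|h_\ep\|+|\al_\ep-\al_0|=O(\ep).
\]
\end{lem}

\begin{proof}
Let $\Sigma$ be the unit sphere of $\cN$. For $\xi\in\Sigma$, small $v\in H$
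and $\ep\in\R$, put
\[
\hat v=\xi+v-\Pi v,\qquad a=\al_0+\langle v,\xi\rangle,\qquad
\tau=\Pi v-\langle v,\xi\rangle\xi .
\]
The vector $\tau$ is tangent to $\Sigma$ at $\xi$. Define the $C^1$ map
\[
\Gamma(v,\ep,\xi)=\int_0^1D_hF(r\ep\hat v,a)\,\hat v\,\dd r+L_1\tau .
\]
For $\ep\neq0$ it equals $\ep^{-1}F(\ep\hat v,a)+L_1\tau$. We have
$\Gamma(0,0,\xi)=L_0\xi=0$ and
\[
D_v\Gamma(0,0,\xi)v=L_0(v-\Pi v)+\langle v,\xi\rangle L_1\xi
+L_1\big(\Pi v-\langle v,\xi\rangle\xi\big)=\Lambda v .
\]

Since $\Sigma$ is compact, there are $\delta,c>0$ with the following property.
For $|\ep|\le\delta$ and $\xi\in\Sigma$, the map
$v\mapsto v-\Lambda^{-1}\Gamma(v,\ep,\xi)$ is $\frac12$-Lipschitz on
$\{\|v\|\le\delta\}$, and its value at $0$ has norm at most $c|\ep|$. For small
$\ep>0$ it is therefore a contraction of the ball $\{\|v\|\le2c\ep\}$ into
itself. Its fixed point $v(\xi)$ depends continuously on $\xi$ and satisfies
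$\Gamma(v(\xi),\ep,\xi)=0$.

With $v=v(\xi)$, the map $\xi\mapsto\tau$ is a continuous tangent vector field
on $\Sigma$. It vanishes at some $\xi$, and there $F(\ep\hat v,a)=0$. Take
$h_\ep=\ep\hat v$ and $\al_\ep=a$. Then $\Pi h_\ep=\ep\xi$, and the bounds
follow from $\|v\|\le 2c\ep$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We apply Lemma \ref{odd} to the map $F$ of Lemma \ref{F}. The operators $\bR$
and $\bC$ restrict to mutually inverse maps between $\cN=\Ker(I-\bC\bR)$ and
\[
\Ker(I-\bR\bC)=\Ker(I-\tilde A_0)=\Ker S .
\]
The eigenvalue $0$ of $S$ is semisimple and of odd multiplicity, so $\dim\cN$
is odd.

The operator $\Lambda=I-\bC\bR+L_1\Pi$ is a compact perturbation of the
identity. By the Fredholm alternative it is invertible if it is injective. Let
$\Lambda v=0$ and put $g=\bR\Pi v\in\Ker S$. Apply $P\bR$ to
$L_0v=-L_1\Pi v$. By Lemma \ref{F}(iii) and $\bR\bC=\bA$, this gives
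\[
(I-\tilde A_0)P\bR v=\al_0^{-1}\tilde A_0(I+\tilde M_0)g,
\qquad\text{that is,}\qquad g=\al_0\,SP\bR v .
\]
Thus $g\in\Ker S\cap\Ran S=\{0\}$, and so $\Pi v=\bC g=0$. Then $L_0v=0$,
whence $v=\Pi v=0$.

Lemma \ref{odd} now gives zeros $(h_\ep,\al_\ep)\to(0,\al_0)$ of $F$ with
$h_\ep\ne0$. Put $f_\ep=f(h_\ep,\al_\ep)$. By Lemma \ref{F}(ii),
$(1+f_\ep)\mu_{\al_\ep}$ solves \eqref{eq}. Since
$h_\ep=\al_\ep\rho_{\al_\ep}f_\ep$, we have $f_\ep\ne0$. By Lemma \ref{F}(i),
$f_\ep\to0$ in $H$, and hence in $L^2(\mu_*)$. This is bifurcation in the $L^2$
sense.

The densities $(1+f_\ep)\rho_{\al_\ep}=\rho_{\al_\ep}+h_\ep/\al_\ep$ converge to
$\rho_*$ in $H$. So the solutions converge to $\mu_*$ in total variation, which
gives bifurcation in the weak sense.
\end{proof}

\subsection{Proofs of Theorem \ref{sharp} and Example \ref{ex}}

\begin{proof}[Proof of Theorem \ref{sharp}]
\emph{Step 1: a matrix polynomial.} We find a real matrix polynomial $S(\la)$
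and a real matrix $E$ such that
\begin{equation}\label{pencil}
S(\la)=S-\la I+O(\la^2),\qquad
S(\la)+\kappa E\ \text{ is invertible for all $\kappa>0$ and small $|\la|$}.
\end{equation}
In a suitable real basis, $S$ is the direct sum of an invertible block (possibly
absent) and nilpotent Jordan blocks of sizes $n_1,\dots,n_m$, where $n_1\ge2$.
Let $u_{i,1},\dots,u_{i,n_i}$ be the coordinates of $u$ in the $i$th Jordan
block, so that $(Su)_{i,j}=u_{i,j+1}$ for $j<n_i$ and $(Su)_{i,n_i}=0$. Read $i$
modulo $m$. Define $E$ and $E_0$ by
\[
(Eu)_{i,n_i}=u_{i+1,1}\quad(1\le i\le m),\qquad (E_0u)_{1,n_1}=u_{1,1},
\]
all other components being zero. Put $S(\la)=S-\la I+\la^{n_1}E_0$.

Suppose that $(S(\la)+\kappa E)u=0$. For small $|\la|$, the component of $u$ in
the invertible block vanishes. In the Jordan blocks we get
$u_{i,j}=\la^{j-1}u_{i,1}$, and their last rows give
\[
\kappa u_{2,1}=0,\qquad \kappa u_{i+1,1}=\la^{n_i}u_{i,1}\quad(2\le i\le m).
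\]
Since $\kappa>0$, all the $u_{i,1}$ vanish in turn, and $u=0$. This proves
\eqref{pencil}.

\emph{Step 2: the kernel.} Put
\[
B=A(I+M),\qquad \la=1-\al^{-1},\qquad G(\al)=I-BS(\la).
\]
Then $G(1)=A$ and $G'(1)=B$. Also $G$ is a polynomial in $\al^{-1}$, and a
centred Gaussian variable $s$ of variance $\al^{-1}$ has
$\mathbb Es^{2j}=(2j-1)!!\,\al^{-j}$. Hence there is a matrix polynomial $Q$
with $\mathbb EQ(s)=G(\al)$ for all $\al>0$. For
$x=(z,s,t)\in\R^n\times\R\times\R$ and $b(t)=\sqrt{2+\sin t}$, define
\[
k(x)=b(t)z,\qquad l(x)=\frac{\big(Q(s)-BE\sin t\big)z}{b(t)},\qquad
K_2(x,y)=-k(x)\cdot l(y).
\]

Take $V_1=V_2=K_1=0$, $(\hat\al,\check\al)=(\frac12,2)$ and
$\bar V(x)=|x|^2/4$. The function $k$ grows linearly and $l$ grows polynomially,
so (A1), (A2) and the conditions of Remark \ref{extra} hold. Since $V_2=0$, (A0)
holds, and $\mu_\al$ is the centred Gaussian measure with covariance
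$\al^{-1}I$. Since $l$ is odd in $z$, (A3) holds.

\emph{Step 3: the matrices $\tilde A_0$ and $\tilde M_0$.} The variables $z,s,t$
are independent under $\mu_\al$, so
\begin{equation}\label{cov}
\al\,\mu_\al(lk^{\top})=G(\al).
\end{equation}
Define $\iota u=k\cdot u$ for $u\in\R^n$, and $\ell g=\mu_*(lg)$ for
$g\in L^2(\mu_*)$. Both $k$ and $l$ have mean zero, so $\bA=\iota\ell$. By
\eqref{cov}, $\ell\iota=A$.

It follows that $\iota A^{-1}\ell$ is a projection onto $\Ran\iota$, that $\bA$
vanishes on its kernel, and that $\bA\iota=\iota A$. As $A-I$ is nilpotent, this
projection is $P$, and $\tilde A_0=A$ in the basis $k_1,\dots,k_n$. In the same
basis, by \eqref{cov},
\[
\tilde M_0=A^{-1}\mu_*(\phi\,lk^{\top})
=A^{-1}\frac{\dd}{\dd\al}\frac{G(\al)}{\al}\Big|_{\al=1}=A^{-1}(B-A)=M .
\]
This proves (i).

\emph{Step 4: uniqueness.} Let $\mu$ solve \eqref{eq}. The function
$k(x)\cdot l$ is $\mu$-integrable for almost every $x$, and these vectors $k(x)$
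span $\R^n$. So $l$ is $\mu$-integrable. With $u=\al\mu(l)$, equation \eqref{eq}
reads
\[
\mu(\dd x)\propto\exp\big\{-\al|x|^2/2+b(t)\,z\cdot u\big\}\dd x .
\]
Under this measure:
\begin{itemize}
\item $s$ is centred Gaussian with variance $\al^{-1}$, independent of $(z,t)$;
\item given $t$, the vector $z$ is Gaussian with mean $b(t)u/\al$;
\item $t$ has density proportional to $e^{-\al t^2/2+c\sin t}$, where
$c=|u|^2/(2\al)$.
\end{itemize}
With $\kappa=\mu(\sin t)$, we obtain $u=\al\mu(l)=(G(\al)-\kappa BE)u$. Since
$B$ is invertible, this means
\begin{equation}\label{red}
(S(\la)+\kappa E)u=0 .
\end{equation}
If $u\ne0$, then $c>0$, and $\kappa$ is a positive multiple of
\[
\int_\R \sin t\,\sinh(c\sin t)\,e^{-\al t^2/2}\,\dd t>0 .
\]
For $\al$ near $1$ this contradicts \eqref{pencil} and \eqref{red}. Hence $u=0$
and $\mu=\mu_\al$, which proves (ii).
\end{proof}

\begin{proof}[Proof of Example \ref{ex}]
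Apply Steps 2--4 with $A=B=(I+N)^{-1}$, $M=0$ and $S(\la)=N-\la I+\la^2E$. Then
$G(\al)=A[(1+\la)I-\la^2E]$. Moreover,
\[
\mathbb E(2-s^2)=1+\la,\qquad \mathbb E\big(\tfrac13s^4-2s^2+1\big)=\la^2 ,
\]
so Step 2 yields the stated kernel. For all $\al>0$ and $\kappa>0$,
\[
\det(S(\la)+\kappa E)=\la^2-\la^3+\kappa=\la^2/\al+\kappa>0 .
\]
Hence \eqref{red} forces $u=0$ for every $\al>0$.
\end{proof}

\section{Appendix: proof of an auxiliary lemma}

\begin{lem}\label{exp}
Let $\mathcal O$ be an open subset of a Banach space, let $U$ be a $C^k$ map
from $\mathcal O$ into $\cL$ with $k\ge1$, and let $g$ be a real measurable
function. Suppose that $Y=e^{g+U}$ is locally bounded as a map into
$L^r(\bar\mu)$ for every $r<\infty$. Then $Y$ is $C^k$ into $\cL$, and
$DY=Y\,DU$.
\end{lem}

\begin{proof}
Fix $p\in\mathcal O$ and put $\Delta=U(p+q)-U(p)$. This is $O(\|q\|)$ in every
$L^r(\bar\mu)$. Taylor's formula gives the pointwise bound
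\[
|Y(p+q)-Y(p)-Y(p)\Delta|\le\big(Y(p)+Y(p+q)\big)\Delta^2 .
\]
By H\"older's inequality, in every $L^r(\bar\mu)$ the right side is
$O(\|q\|^2)$ and $Y(p)(\Delta-DU(p)q)$ is $o(\|q\|)$. So $Y$ is Fr\'echet
differentiable, with $DY=Y\,DU$, and in particular it is continuous.

Multiplication is a bounded bilinear map from
$L^{2r}(\bar\mu)\times L^{2r}(\bar\mu)$ to $L^r(\bar\mu)$. Hence, if $Y$ is
$C^j$ into $\cL$ with $j<k$, then $Y\,DU$ is $C^j$, and $Y$ is $C^{j+1}$. The
lemma follows by induction on $j$.
\end{proof}

\end{document}
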